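\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Smooth counterexamples to the Hirsch conjecture]
{The Hirsch conjecture fails for smooth polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bF}{\mathbb F}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem*{co}{Comment}
\newtheorem*{claim}{Claim}

\theoremstyle{remark}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
We construct a smooth lattice polytope of dimension five with two
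vertices such that every edge path between them leaves some facet and
later returns to it. As an application, we show that the Hirsch bound
fails for smooth polytopes, and even for smooth reflexive ones. In other
words, there is a toric Fano manifold $X$ with two torus fixed points
that cannot be joined by a chain of at most $\rho(X)$ invariant curves.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper concerns chains of torus invariant curves on smooth projective
toric varieties. A lattice polytope $P$ is \emph{smooth} if the primitive
normals of the facets through each vertex form a lattice basis. If $P$
has dimension $d$ and $n$ facets, then the associated toric manifold $X$
has Picard number $\rho(X)=n-d$. The vertices and edges of $P$ correspond
to the fixed points and invariant curves of $X$. The Hirsch conjecture
predicted that the graph of a $d$-polytope with $n$ facets has diameter
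at most $n-d$. For smooth polytopes it thus says that any two fixed
points are joined by a chain of at most $\rho(X)$ invariant curves.
Santos \cite{santos} disproved the conjecture for general polytopes. We
show that smoothness does not save it. Our reference for toric geometry
is \cite{cls}.

An edge path $w_0,\dots,w_l$ \emph{revisits} a facet $F$ if there are
$i<j<k$ with $w_i,w_k\in F$ and $w_j\notin F$. Our main result is as
follows.

\begin{thm}\label{main}
There exist a smooth lattice polytope of dimension five and two of its
vertices such that every edge path between them revisits a facet.
\end{thm}

We prove Theorem \ref{main} in Section \ref{sec1}. In Section \ref{sec2}
we deduce the next statement.

\begin{cor}[Failure of the Hirsch bound]\label{fano}
There is a positive integer $\rho_0$ with the following property. For all
positive integers $\rho$ and $k$, there exists a smooth toric Fano
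variety $X$ with Picard number $\rho$ and with $-K_X$ divisible by $k$ in
$\Pic X$, which has two fixed points such that every chain of invariant
curves joining them has at least
$$\rho+\lfloor \rho/\rho_0\rfloor$$
members. In particular, there are smooth reflexive $d$-polytopes with $n$
facets, with $n-d$ arbitrarily large, whose diameter is at least
$(1+1/\rho_0)(n-d)$.
\end{cor}

Let us compare this with earlier work. The Hirsch bound holds when
$n-d\leq 6$ \cite{bs}, for $0/1$-polytopes \cite{naddef}, for network
flow polytopes \cite{bdf}, and for simple polytopes whose normal fan is a
flag complex \cite{ab}. These results cover many toric manifolds. The
counterexample of Santos has dimension $43$, and Matschke, Santos and
Weibel \cite{msw} lowered the dimension to $20$. Their constructions rest
on small real perturbations and give no control over the determinants of
the normal cones. To our knowledge, no smooth counterexample was known.

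There are two obstacles to passing from a simple counterexample to a
smooth one. First, a simple polytope need not be combinatorially
equivalent to a smooth one (see \cite{gks}, and \cite{hh} for a recent
account). Second, resolving the singularities may destroy the example. For
instance, a barycentric subdivision of the normal fan is flag, so by
\cite{ab} it always has paths without revisits. We get around this by
finding a part of the fan which forces a revisit by itself. We then choose
the lattice so that all singularities in this part are isolated. A
resolution that keeps the smooth cones cannot open a new route through it.

Section \ref{sec3} contains an elementary sieve, Lemma \ref{sieve}, which
is used in the choice of the lattice, and some remarks on the limits of
the method.

\begin{co}
The convex geometry in \ref{linked} and \ref{example} comes from
\cite{santos}. Our pair of cones is a tilted variant of his
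five-dimensional spindle, and condition (L3) is the absence of two-cycles
in the incidence pattern used in \cite{santos} and \cite{msw}. The passage
from revisits to diameters is the wedge argument of Klee and Walkup
\cite{kw}. Lemma \ref{sieve} is a weak form of Ekedahl's sieve
\cite{ekedahl}. What is new here is Proposition \ref{key} and its use to
carry the obstruction through a resolution of singularities.
\end{co}

\section{Proof of the main theorem}\label{sec1}

\begin{say}[Conventions]\label{conv}
We put $W=\bR^5$, with rational structure $\bQ^5$. Polyhedra lie in $W$,
and fans lie in the dual space $W^*$. All normal vectors point inwards. A
\emph{wall} of a fan is a four-dimensional cone of it. A cone is
\emph{smooth} with respect to a lattice $N\subset W^*$ if it is generated
by part of a basis of $N$. Recall that elements of $N$ form part of a
basis if and only if they are linearly independent modulo every prime.

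We use toric resolution in the following form
\cite[Theorem 11.1.9]{cls}. Every rational fan $\Sigma$ has a smooth
refinement $\Sigma'$ which contains every smooth cone of $\Sigma$, and
for which the morphism $X(\Sigma')\to X(\Sigma)$ is projective. In
particular, if $\Sigma$ is the normal fan of a full-dimensional rational
polyhedron with a vertex, then $\Sigma'$ is the normal fan of a lattice
polyhedron (see \cite[\S 7.2]{cls}).
\end{say}

\begin{say}[Linked pairs]\label{linked}
For $i=0,1$, let $C^i\subset W$ be a five-dimensional pointed rational
polyhedral cone with apex $u^i\in\bQ^5$. Suppose that four facets of
$C^i$, with linearly independent normals, are \emph{marked}. We call
$(C^0,C^1)$ a \emph{linked pair} if the following conditions hold.
\begin{itemize}
\item[(L1)] The intersection $C^0\cap C^1$ is bounded, and $u^i$ lies in
the interior of $C^{1-i}$ for $i=0,1$.
\item[(L2)] For $i=0,1$, every edge $e$ of $C^i$ leaves $C^{1-i}$ through
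the relative interior of a marked facet, which we denote by $F(e)$.
\item[(L3)] There are no edges $e$ of $C^0$ and $f$ of $C^1$ such that
$e\subset F(f)$ and $f\subset F(e)$.
\end{itemize}
We write $\sigma^i\subset W^*$ for the normal cone of $C^i$ at $u^i$. The
normals of the marked facets span the \emph{marked rays} of $\sigma^i$.
These four rays generate a simplicial cone $\kappa^i\subset\sigma^i$,
which need not be a face of $\sigma^i$. We have
\begin{equation}\label{disjoint}
\sigma^0\cap\sigma^1=\{0\},
\end{equation}
because by (L1) a nonzero element of the intersection would be positive
on both $u^1-u^0$ and $u^0-u^1$.

Conditions (L1) and (L2) are open. Hence the pair remains linked, with
the same assignment $e\mapsto F(e)$, if $C^1$ is moved by a rational
affine map which fixes $u^1$ and is close to the identity.
\end{say}

\begin{say}[A linked pair, cf.\ \cite{santos}]\label{example}
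Consider the following subsets of $\bR^4$, where all signs are
independent:
\begin{align*}
A_1&=\{(20s,\ \pm1,\ \pm(3+s),\ \pm1)\ :\ s=\pm1\},\\
A_2&=\{(\pm1,\ \pm20,\ \pm1,\ \pm3)\}.
\end{align*}
The polytope $A=\conv(A_1\cup A_2)$ has at most $32$ vertices and
contains the origin in its interior. Put
$$a_\pm(x)=3+\frac{x_1}{20}\mp x_3,\qquad b_\pm(x)=3\mp x_4.$$
The functions $a_\pm$ are nonnegative on $A_1$ and positive on $A_2$. The
functions $b_\pm$ are positive on $A_1$ and nonnegative on $A_2$. They
cut out the four facets
\begin{align*}
&\{a_\pm=0,\ |x_1|\leq 20,\ |x_2|\leq 1,\ |x_4|\leq 1\},\\
&\{b_\pm=0,\ |x_1|\leq 1,\ |x_2|\leq 20,\ |x_3|\leq 1\}
\end{align*}
of $A$, which we mark.

We say that a nonzero vector $x\in\bR^4$, or the ray spanned by it, has
\emph{type} $k$ if $|x_k|\geq 5|x_j|$ for all $j\ne k$. The points of
$A_1$ have type $1$, and those of $A_2$ have type $2$. A ray of type $3$
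meets one of the hyperplanes $a_\pm=0$ in a point with
$|x_3|\leq 3+|x_3|/100$. Then $|x_3|<4$, so the other three coordinates
have absolute value less than $1$. Hence this ray leaves $A$ through the
relative interior of a marked facet whose vertices have type $1$. In the
same way, a ray of type $4$ leaves $A$ through the relative interior of a
marked facet whose vertices have type $2$.

Let $B$ be the image of $A$, with its marked facets, under the
permutation of the coordinate axes
$1\mapsto 3\mapsto 2\mapsto 4\mapsto 1$. The vertices of $B$ have types
$3$ and $4$. A ray of type $2$ (resp.\ $1$) leaves $B$ through the
relative interior of a marked facet whose vertices have type $3$
(resp.\ $4$).

Now define two cones in $W=\bR^4\times\bR$ by
\begin{align*}
C^0&=\{(x,t)\ :\ t\geq -1,\ x\in(1+t)A\},\\
C^1&=\{(x,t)\ :\ t\leq 1,\ x\in(1-t)B\}.
\end{align*}
Their apexes are $u^0=(0,-1)$ and $u^1=(0,1)$, and their marked facets
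are those coming from $A$ and $B$. The marked normals of $C^0$ are
$3t+x_1/20\mp x_3$ and $3t\mp x_4$. They are linearly independent, and by
symmetry so are those of $C^1$.

Condition (L1) is clear. The edge of $C^0$ given by a vertex $a$ of $A$
consists of the points $((1+t)a,t)$ with $t\geq-1$. Such a point lies in
$C^1$ if and only if $t<1$ and $\frac{1+t}{1-t}a\in B$. A similar
statement holds for the edges of $C^1$. This gives (L2). Give each edge
the type of the corresponding vertex. Then the type of $e$ determines the
type of all edges contained in $F(e)$, by the rule
$$1\mapsto 4,\qquad 4\mapsto 2,\qquad 2\mapsto 3,\qquad 3\mapsto 1.$$
The square of this permutation has no fixed point, which gives (L3).
\end{say}

\begin{say}[Boundary walls]\label{walls}
Let $(C^0,C^1)$ be a linked pair, and let $\Gamma^i$ be a simplicial fan
with support $\sigma^i$. A wall $\omega\in\Gamma^i$ is a \emph{boundary
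wall} if it lies in a facet of $\sigma^i$. That facet is the normal cone
of a unique edge $e(\omega)$ of $C^i$. Let $r(\omega)$ be the marked ray
of $\sigma^{1-i}$ which is normal to $F(e(\omega))$, and put
$$\widehat\omega=\omega+r(\omega).$$
The elements of $\omega$ vanish on the direction of $e(\omega)$, whereas
the nonzero elements of $r(\omega)$ are negative on it. So
$\widehat\omega$ is a five-dimensional simplicial cone.
\end{say}

The following proposition is the arithmetic part of the proof. It makes
no claim on the five-dimensional cones.

\begin{prop}\label{key}
There exist a linked pair $(C^0,C^1)$, a rational lattice
$N\subset W^*$, and rational polyhedra $R^0,R^1\subset W$ such that, for
$i=0,1$,
\begin{itemize}
\item[(1)] the normal fan $\Gamma^i$ of $R^i$ is simplicial, has support
$\sigma^i$, and contains the cone $\kappa^i$;
\item[(2)] every wall of $\Gamma^i$ is smooth with respect to $N$;
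\item[(3)] for every boundary wall $\omega$ of $\Gamma^i$, every facet of
$\widehat\omega$ is smooth with respect to $N$.
\end{itemize}
\end{prop}

\begin{proof}
We start with the pair in \ref{example}. We resolve $\sigma^0$ and
$\sigma^1$ in two different lattices, and then embed one lattice in the
other.

\smallskip
\emph{The two lattices.}
For $i=0,1$, choose rational generators $h^i_1,\dots,h^i_4$ of the marked
rays of $\sigma^i$. Choose also a rational vector $h^i_5$ in the interior
of $\sigma^i$ and outside their linear span. For each edge $e$ of $C^i$,
let $\vec e$ be its direction vector, normalized by
$\langle h^i_5,\vec e\,\rangle=1$. Let $q$ be the product of all primes
$p\leq165$. After replacing $h^i_1,\dots,h^i_4$ with positive multiples,
we may assume that
\begin{equation}\label{cong}
\langle h^i_j,\vec e\,\rangle\in q\bZ
\quad\text{for $1\leq j\leq 4$ and all edges $e$ of $C^i$.}
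\end{equation}
Let $N^i$ be the lattice with basis $h^i_1,\dots,h^i_5$. Each $\vec e$ is
a primitive vector of the dual lattice. We write
$h(e)\in\{h^{1-i}_1,\dots,h^{1-i}_4\}$ for the normal of $F(e)$.

Consider the polyhedron in $W$ defined by
$\langle h^i_j,m\rangle\geq0$ for $1\leq j\leq4$, and by
$\langle\nu,m\rangle\geq-1$ for a rational generator $\nu$ of each
unmarked extremal ray of $\sigma^i$. Its normal fan has support
$\sigma^i$. Its normal cone at the origin is $\kappa^i$, which is smooth
with respect to $N^i$. By \ref{conv}, there is a rational polyhedron
$S^i$ whose normal fan $\Sigma^i$ has support $\sigma^i$, contains
$\kappa^i$, and is smooth with respect to $N^i$. We fix $S^0$ and $S^1$.

\smallskip
\emph{The conditions on the embedding.}
Using the chosen bases, we identify $\Hom(N^1,N^0)$ with the set
$\bZ^{25}$ of integer $5\times5$ matrices. To a matrix $g$ we attach the
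following finitely many quadruples of vectors in $N^0$. The generators of
a cone of $\Sigma^i$ are taken to be primitive in $N^i$.
\begin{itemize}
\item[(a)] $(gv_1,gv_2,gv_3,gv_4)$, where $v_1,\dots,v_4$ are the
generators of a wall of $\Sigma^1$.
\item[(b)] $(v_1,v_2,v_3,g\,h(e))$, where $v_1,v_2,v_3$ are three of the
generators of a boundary wall $\omega$ of $\Sigma^0$, and $e=e(\omega)$.
\item[(c)] $(gv_1,gv_2,gv_3,h(f))$, where $v_1,v_2,v_3$ are three of the
generators of a boundary wall $\omega$ of $\Sigma^1$, and $f=e(\omega)$.
\end{itemize}
Let $Z\subset\mathbb A^{25}_{\bZ}$ be the closed subset where at least
one of these quadruples is linearly dependent. We check the two
hypotheses of Lemma \ref{sieve} for $Z$.

Over $\bQ$, dependence in (a) says that a $5\times4$ matrix of
independent linear forms in $g$ has rank at most $3$. In (b), it says
that $g\,h(e)$ lies in a fixed subspace of dimension three. In (c), after
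dividing by the line spanned by $h(f)$, it says that a $4\times3$ matrix
of independent linear forms has rank at most $2$. Each of these conditions
has codimension two. So $Z_{\bQ}$ has codimension two.

Next, we show that $Z(\bF_p)\ne\bF_p^{25}$ for every prime $p$. Let
$\adj(g)\colon N^0\to N^1$ be the adjugate of $g$, and put
$$
\Phi(g)=\det(g)\cdot
\prod_{e}\langle g\,h(e),\vec e\,\rangle\cdot
\prod_{f}\langle \adj(g)\,h(f),\vec f\,\rangle .
$$
Here $e$ and $f$ run over the edges of $C^0$ and $C^1$, respectively.
This is an integer polynomial of degree at most $5+32+4\cdot32=165$.

Suppose that $g\in\bF_p^{25}$ and $\Phi(g)\ne0$. Then $g$ is invertible,
so the quadruples (a) are independent, because $\Sigma^1$ is smooth. In
(b), the vectors $v_1,v_2,v_3$ are independent and vanish on $\vec e$,
while $g\,h(e)$ does not. The same argument applies to (c) after we apply
$g^{-1}$. Thus $g\notin Z(\bF_p)$, and it suffices to find a point of
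$\bF_p^{25}$ where $\Phi$ is nonzero.

If $p\leq165$, we define $g$ by
$$gh^1_j=h^0_j+h^0_5\quad(1\leq j\leq4),\qquad gh^1_5=h^0_5 .$$
Then $\det g=1$ and $g^{-1}h^0_j=h^1_j-h^1_5$ for $j\leq4$. By
\eqref{cong}, every factor of $\Phi(g)$ is $\pm1$ modulo $p$.

Let $p>165$. The vectors $h(e),h(f),\vec e,\vec f$ are primitive, and
$GL_5(\bF_p)$ acts transitively on the nonzero vectors. Hence each factor
of $\Phi$ is a nonzero polynomial modulo $p$, and so is $\Phi$. Since its
degree is less than $p$, it does not vanish on all of $\bF_p^{25}$.

\smallskip
\emph{The choice of the embedding.}
Both lattices span $W^*$, so
$$\Hom(N^1,N^0)\otimes\bR=\operatorname{End}(W^*).$$
Let $U$ be the open cone of positive multiples of the endomorphisms in a
small open neighbourhood of the identity of $W^*$. By Lemma \ref{sieve},
there is $g\in U\cap\Hom(N^1,N^0)$ for which all the quadruples (a), (b),
(c) are independent modulo every prime. Each of them is then part of a
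basis of $N^0$.

Let $g^*\colon W\to W$ be the transpose of $g$. We replace $C^1$ with
$$u^1+(g^*)^{-1}(C^1-u^1).$$
This cone does not change when $g$ is multiplied by a positive scalar. So
the new pair is linked if the neighbourhood was small enough, by the last
paragraph of \ref{linked}. We put $N=N^0$, $R^0=S^0$ and
$R^1=(g^*)^{-1}S^1$. Then $\Gamma^0=\Sigma^0$ and $\Gamma^1=g\Sigma^1$,
and (1) holds. Assertion (2) follows from the smoothness of $\Sigma^0$
and from (a). The facets of $\widehat\omega$ other than $\omega$ are
generated by the quadruples (b) or (c). Together with (2), this gives (3).
\end{proof}

\begin{say}[Galleries]
A \emph{gallery} in a complete simplicial fan is a sequence of maximal
cones in which consecutive members share a wall. Edge paths in a simple
polytope correspond to galleries in its normal fan. A path revisits no
facet if and only if, for each ray of the fan, the cones of the gallery
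containing that ray are consecutive. We then call the gallery
\emph{non-revisiting}.
\end{say}

\begin{proof}[Proof of Theorem \ref{main}]
We take the data of Proposition \ref{key}. From now on, smoothness refers
to $N$.

\begin{step}\label{st1}
For a small rational number $\varepsilon>0$, we put
$$P_0=(u^0+\varepsilon R^0)\cap(u^1+\varepsilon R^1).$$
The recession cone of $R^i$ is $C^i-u^i$, so $P_0$ is bounded by (L1).
Let $\Delta_0$ be its normal fan. We show that, for $i=0,1$, it contains
$\Gamma^i$ and the cones $\widehat\omega$ for all boundary walls $\omega$
of $\Gamma^i$. By symmetry we may assume that $i=0$.

The polyhedron $u^1+\varepsilon R^1$ is given by inequalities
\begin{equation}\label{ineq}
\langle\nu,m-u^1\rangle\geq\varepsilon c_\nu ,
\end{equation}
with one generator $\nu$ for each ray of $\Gamma^1$, and with constants
$c_\nu$ independent of $\varepsilon$. By (L1), their left sides are
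positive at $u^0$. Hence the inequalities are strict at all vertices of
$u^0+\varepsilon R^0$, and $\Gamma^0\subset\Delta_0$.

A boundary wall $\omega$ of $\Gamma^0$ is the normal cone of an unbounded
edge $E$ of $u^0+\varepsilon R^0$. This edge is the translate of
$e=e(\omega)$ by $\varepsilon$ times a fixed vector. Let $w$ be the point
where $e$ leaves $C^1$. By (L2), the normal cone of $C^1$ at $w$ is
$r(\omega)$. So for $\nu\notin r(\omega)$ the left side of \eqref{ineq}
is positive on the whole segment $[u^0,w]$. For $\nu\in r(\omega)$, it
decreases strictly along $e$ and vanishes at $w$. Therefore, when
$\varepsilon$ is small, $E$ leaves $u^1+\varepsilon R^1$ at a point where
only the inequality with $\nu\in r(\omega)$ is tight. This point is a
vertex of $P_0$ with normal cone $\widehat\omega$.
\end{step}

\begin{step}\label{st2}
By \ref{conv}, there is a smooth lattice polytope $P$ whose normal fan
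$\Delta$ refines $\Delta_0$ and contains all smooth cones of $\Delta_0$.
By Proposition \ref{key}, the walls of $\Gamma^0$ and $\Gamma^1$ and the
facets of all the cones $\widehat\omega$ belong to $\Delta$. In
particular, $\kappa^i\in\Delta$. We choose maximal cones
$\alpha^i\in\Delta$ with
$$\kappa^i\subset\alpha^i\subset\sigma^i\qquad(i=0,1).$$
Let $\mathcal D^i$ be the set consisting of the maximal cones of
$\Gamma^i$ and the cones $\widehat\omega$ for the boundary walls $\omega$
of $\Gamma^i$. Its members are maximal cones of $\Delta_0$. Each of them
has five extremal rays, at least four of which lie in $\sigma^i$. By
\eqref{disjoint}, we have $\mathcal D^0\cap\mathcal D^1=\emptyset$.

\begin{claim}
Let $\gamma_0,\dots,\gamma_s$ be a gallery in $\Delta$ with
$\gamma_0=\alpha^i$. Assume that $\gamma_s$ is the first of its cones to
contain a marked ray of $\sigma^{1-i}$. Then each $\gamma_j$ lies in a
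member of $\mathcal D^i$. Moreover, there is an edge $e$ of $C^i$ such
that
\begin{itemize}
\item[(i)] $\gamma_s$ contains the normal ray of $F(e)$;
\item[(ii)] if $\gamma_s$ contains the normal ray of a marked facet $F$
of $C^i$, then $e\subset F$.
\end{itemize}
\end{claim}

We prove the first assertion by induction on $j$. It is clear for $j=0$.
Suppose that it holds for some $j<s$. If $\gamma_j\subset\sigma^i$, then
either $\gamma_{j+1}\subset\sigma^i$, or the gallery crosses a boundary
wall $\omega$ and $\gamma_{j+1}\subset\widehat\omega$. Now suppose that
$\gamma_j\subset\widehat\omega$ and
$\gamma_{j+1}\not\subset\widehat\omega$. Then the wall
$\gamma_j\cap\gamma_{j+1}$ lies in a facet of $\widehat\omega$. It equals
that facet, since the facet is a cone of $\Delta$. Every facet of
$\widehat\omega$ except $\omega$ contains $r(\omega)$, and $\gamma_j$
does not contain $r(\omega)$ because $j<s$. So the wall is $\omega$, and
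$\gamma_{j+1}\subset\sigma^i$. This completes the induction.

By \eqref{disjoint}, the cone $\gamma_s$ is not contained in $\sigma^i$.
Hence $\gamma_s\subset\widehat\omega$ for some boundary wall $\omega$ of
$\Gamma^i$. Put $e=e(\omega)$. All eight marked rays are rays of
$\Delta_0$. So a marked ray contained in $\widehat\omega$ is an extremal
ray of $\widehat\omega$, that is, it is $r(\omega)$ or a ray of $\omega$.
By \eqref{disjoint} again, the marked ray of $\sigma^{1-i}$ in $\gamma_s$
must be $r(\omega)$. This is (i). A marked ray of $\sigma^i$ in
$\gamma_s$ must be a ray of $\omega$, so it vanishes on the direction of
$e$. This gives (ii) and proves the Claim.
\end{step}

\begin{step}
Suppose that $\gamma_0,\dots,\gamma_l$ is a non-revisiting gallery in
$\Delta$ from $\alpha^0$ to $\alpha^1$. Let $s$ be the first index such
that $\gamma_s$ contains a marked ray of $\sigma^1$. Let $t$ be the last
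index such that $\gamma_t$ contains a marked ray of $\sigma^0$. We apply
the Claim to $\gamma_0,\dots,\gamma_s$ and to
$\gamma_l,\gamma_{l-1},\dots,\gamma_t$. This gives an edge $e$ of $C^0$
and an edge $f$ of $C^1$. If $t\leq s$, then $\gamma_t$ would lie both in
a member of $\mathcal D^0$ and in a member of $\mathcal D^1$, which is
impossible. So $s<t$.

The normal ray of $F(f)$ lies in $\gamma_0\supset\kappa^0$, and it lies
in $\gamma_t$ by (i). Since the gallery is non-revisiting, it lies in
$\gamma_s$. By (ii), we get $e\subset F(f)$. Likewise, the normal ray of
$F(e)$ lies in $\gamma_s$ and in $\gamma_l\supset\kappa^1$, hence in
$\gamma_t$. Therefore $f\subset F(e)$. This contradicts (L3).
\end{step}

Thus the vertices of $P$ with normal cones $\alpha^0$ and $\alpha^1$ have
the required property.
\end{proof}

\section{Applications to toric Fano manifolds}\label{sec2}

We now turn revisits into long chains. The tool is the iterated wedge,
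which Klee and Walkup \cite{kw} used for this purpose. Wedges were applied
to toric manifolds by Ewald \cite{ewald}, and to the construction of
reflexive polytopes by Haase and Melnikov \cite{hm}. We give the details,
since we need all three features at once.

\begin{prop}\label{wedge}
Let $P$ be a smooth polytope whose toric variety has Picard number
$\rho$. Assume that every edge path between two given vertices $u$ and
$v$ revisits a facet. Then, for every positive integer $k$, there is a
smooth toric Fano variety $Y$ with Picard number $\rho$ such that $-K_Y$
is divisible by $k$ and the anticanonical polytope of $Y$ has diameter at
least $\rho+1$.
\end{prop}

\begin{proof}
After a dilation, we may assume that $P$ has an interior lattice point.
Let $F_1,\dots,F_n$ be the facets of $P$. In the Picard group
$\bZ^\rho$, let $D_1,\dots,D_n$ be the classes of the corresponding
divisors, and let $L$ be the class given by $P$. The lattice distances
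$z_i$ from the facets $F_i$ give an identification
$$P=\Bigl\{z\in\bR^n_{\geq0}\ :\ \sum_i z_iD_i=L\Bigr\},$$
under which the lattice points are the points with integer coordinates.
Smoothness means that each vertex has exactly $\rho$ nonzero coordinates,
and that the corresponding classes $D_i$ form a basis of $\bZ^\rho$.

Let $b=(b_1,\dots,b_n)$ be an interior lattice point, and put
$a_i=2kb_i\geq2$. We introduce variables $y_{ij}$ for $1\leq i\leq n$ and
$1\leq j\leq a_i$, and define
$$Q=\Bigl\{y\geq0\ :\ \sum_{i,j}y_{ij}D_i=2kL\Bigr\}.$$
The formula $z_i=\frac1{2k}\sum_jy_{ij}$ defines a map
$\pi\colon Q\to P$. In particular, $Q$ is bounded.

A point of $Q$ is a vertex if and only if the classes attached to its
nonzero coordinates are linearly independent. So the vertices of $Q$ are
obtained as follows: take a vertex $z$ of $P$, choose one index $j(i)$
for each $i$ with $z_i>0$, put $y_{i\,j(i)}=2kz_i$, and set all other
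coordinates equal to zero. Thus a vertex of $Q$ has exactly $\rho$
nonzero coordinates, and their classes form a basis of $\bZ^\rho$. The
coordinates vanishing at this vertex therefore form a system of lattice
coordinates on the affine span of $Q$. Each $y_{ij}$ vanishes at some
vertex. It follows that $Q$ is smooth, that its facets are the sets
$\{y_{ij}=0\}$, and that its toric variety $Y$ has Picard number $\rho$.

Since $\sum_i a_iD_i=2kL$, the point $(1,\dots,1)$ lies in $Q$. It has
lattice distance one from every facet. So $Q$ is reflexive, and it is the
anticanonical polytope of the Fano manifold $Y$. The coordinates of all
vertices are divisible by $k$, so $-K_Y$ is divisible by $k$.

We lift $u$ to a vertex $\widehat u$ by always choosing $j(i)=1$, and $v$
to a vertex $\widehat v$ by always choosing $j(i)=2$. The supports of
$\widehat u$ and $\widehat v$ are disjoint sets of size $\rho$. Two
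vertices of $Q$, or of $P$, are adjacent exactly when their supports
differ by the exchange of one element.

Suppose that a path from $\widehat u$ to $\widehat v$ has length at most
$\rho$. Then each step removes an element of the support of $\widehat u$
and adds an element of the support of $\widehat v$. Fix $i$. Along the
path, $y_{i1}$ vanishes on a final segment, $y_{i2}$ vanishes on an
initial segment, and the other $y_{ij}$ vanish throughout. Hence $z_i$
vanishes on a possibly empty set of consecutive vertices. The images under
$\pi$ of adjacent vertices are equal or adjacent. After deleting
consecutive repetitions, we obtain a path from $u$ to $v$ which revisits
no facet. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fano}]
Let $\rho_0$ be the Picard number of the toric fivefold given by Theorem
\ref{main}. Let $Y$ be the Fano manifold obtained from it by Proposition
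\ref{wedge}. We write $\rho=a\rho_0+b$ with $0\leq b<\rho_0$, and put
$$X=Y^a\times(\mathbb P^{2k-1})^b .$$
Then $X$ is a smooth toric Fano variety with Picard number $\rho$, and
$-K_X$ is divisible by $k$. Graph distances add under products of
polytopes. So the anticanonical polytope of $X$ has diameter at least
$a(\rho_0+1)+b=\rho+\lfloor\rho/\rho_0\rfloor$. The last assertion is the
case $b=0$.
\end{proof}

A \emph{smooth Fano polytope} is the polar of a smooth reflexive
polytope. It is simplicial.

\begin{cor}
There exists a smooth Fano polytope whose boundary complex is not vertex
decomposable.
\end{cor}

\begin{proof}
Provan and Billera \cite{pb} proved that the facet-ridge graph of a pure
vertex decomposable $(d-1)$-dimensional complex with $n$ vertices has
diameter at most $n-d$. For the boundary of a simplicial polytope, this
graph is the graph of the polar polytope. So the assertion follows from
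Corollary \ref{fano}.
\end{proof}

\section{Remarks on the choice of the lattice}\label{sec3}

It remains to prove the lemma used in Proposition \ref{key}. It follows
from the sieve in \cite{ekedahl}, but the case we need has a short direct
proof.

\begin{lem}\label{sieve}
Let $Z\subset\mathbb A^m_{\bZ}$ be a closed subset, where $m\geq2$.
Assume that $Z_{\bQ}$ has codimension at least two, and that
$Z(\bF_p)\ne\bF_p^m$ for every prime $p$. Let $U\subset\bR^m$ be a
nonempty open set which is stable under multiplication by positive
scalars. Then there is a point $x\in U\cap\bZ^m$ whose reduction modulo
$p$ lies outside $Z(\bF_p)$ for every prime $p$.
\end{lem}

\begin{proof}
Let $J\subset\bZ[x_1,\dots,x_m]$ be the ideal of $Z$, and choose
$0\ne G\in J$. By the assumption on the codimension and by prime
avoidance, there is $H\in J$ which is coprime to $G$ over $\bQ$. Choose a
primitive integer vector in $U$ at which the top degree part of $G$ does
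not vanish. After a change of basis of $\bZ^m$, we may assume that this
vector is $(0,\dots,0,1)$. Put $\delta=\deg G$. Then $G$ has degree
$\delta$ in $x_m$, and the coefficient of $x_m^\delta$ is a nonzero
integer $c$.

By Gauss's lemma, $G$ and $H$ are coprime in
$\bQ(x_1,\dots,x_{m-1})[x_m]$. Clearing denominators in a B\'ezout
identity, we find a nonzero polynomial
$$T\in J\cap\bZ[x_1,\dots,x_{m-1}].$$

Let $S$ be the finite set of primes $p$ such that $p\mid c$ or
$p\leq\delta$. For each $p\in S$, choose a point
$\xi_p\in\bF_p^m\setminus Z(\bF_p)$. A coset of a subgroup of finite
index in $\bZ^{m-1}$ is Zariski dense. Hence there is $x'\in\bZ^{m-1}$
with $T(x')\ne0$ which reduces, for each $p\in S$, to the first $m-1$
coordinates of $\xi_p$. We now impose congruences on $x_m$.

For $p\in S$, we require that $(x',x_m)$ reduce to $\xi_p$. If $p\notin S$
and $p\mid T(x')$, then $G(x',x_m)$ is a nonzero polynomial in $x_m$
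modulo $p$, of degree less than $p$. We require $x_m$ to lie in a residue
class which is not a root. For all other primes no condition is needed,
because $T\in J$ and $p\nmid T(x')$.

These finitely many congruences have arbitrarily large solutions $x_m$.
The point $x=(x',x_m)$ lies in $U$ when $x_m$ is large, and it has the
required property.
\end{proof}

\begin{rem}
The number $\rho_0$ depends on the matrix $g$ supplied by Lemma
\ref{sieve} and on the chosen resolutions. We have not computed it. So
the example in Theorem \ref{main} has dimension five, but we give no
numerical bound for the dimension of the examples in Corollary
\ref{fano}. We expect it to be large.
\end{rem}

\begin{rem}
Taking products with segments, we obtain Theorem \ref{main} in every
dimension at least five. In dimension three, any two vertices of a simple
polytope are joined by a path without revisits \cite{klee}. Our argument
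does not decide dimension four. It also says nothing about polytopes with
a totally unimodular matrix of facet normals, or about superlinear
diameters of smooth polytopes.
\end{rem}

\end{document}
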